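\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{df}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[subsection]
\newtheorem*{notation}{Notation}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\ins}{\lrcorner\,}
\newcommand{\cyc}{\mathfrak{S}\,}

\begin{document}

\title{Canonical connections of almost $3$-contact metric manifolds:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agricola and Dileo proved that an almost $3$-contact metric manifold carries a
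canonical connection with skew torsion exactly if it is canonical, and that this
connection is unique. We give a short, self-contained proof that treats
necessity, sufficiency and uniqueness at once and dispenses with their theory of
$\varphi$-compatible connections.

The first part concerns the manifolds. We show that one of the four conditions
defining a canonical manifold is superfluous, and we deduce the hypernormality of
$3$-$(\alpha,\delta)$-Sasaki manifolds (the generalized Kashiwada theorem) from the
Jacobi identity. The second part contains the proof of the main theorem. As an
application, we recover the canonical connection of a $3$-$(\alpha,\delta)$-Sasaki
manifold and the parallelism of its torsion.
\end{abstract}

\tableofcontents

%---------------------------------------------------------------------------
\section{Introduction and preliminaries}
\subsection{Introduction and summary of results}
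%---------------------------------------------------------------------------

The three structures of a $3$-Sasaki manifold of dimension at least seven are
not parallel for any common metric connection with skew torsion. Building on the
examples in \cite{AF,AFS}, Agricola and Dileo \cite{AD} found the right
substitute. On an almost $3$-contact metric manifold
$(M,\varphi_i,\xi_i,\eta_i,g)$, they ask for a metric connection $\nabla$ with skew
torsion and a function $\beta$ such that
\begin{equation}\label{can}
\nabla_E\varphi_i\ =\ \beta\,\big(\eta_k(E)\varphi_j-\eta_j(E)\varphi_k\big)
\end{equation}
for all vector fields $E$ and all even permutations $(i,j,k)$ of $(1,2,3)$. This
is the \emph{canonical connection}. Their main theorem \cite[Theorem 4.1.1]{AD}
characterizes its existence by four conditions on the structure, which define the
\emph{canonical} manifolds; it also asserts uniqueness and gives the torsion.
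Their principal examples are the $3$-$(\alpha,\delta)$-Sasaki manifolds, which are
shown to be canonical by means of a generalization \cite[Theorem 2.2.1]{AD} of
Kashiwada's theorem \cite{Ka}.

Our aim is a simpler proof of the main theorem (Theorem \ref{thm.main}) and of the
results that supply these examples. The proof of the main theorem occupies
Sections \ref{sec.lemmas} and \ref{sec.main} and needs only definitions from the
earlier sections. We use no result of \cite{AD}; all references are given for
credit and comparison.

\subsubsection*{Part one (Section 2)}

We recall the two classes of manifolds and observe that the first condition in
the definition of a canonical manifold follows from the third
(Proposition \ref{prop.redundant}). We then prove that
$3$-$(\alpha,\delta)$-Sasaki manifolds are hypernormal
(Theorem \ref{thm.kashiwada}). In \cite{AD}, this is done by transferring an
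identity of Kashiwada for almost hyperhermitian manifolds from
$M\times\mathbb{R}$ to $M$ and evaluating it on each combination of horizontal and
vertical arguments. We note instead that $\xi_1$ and the $(0,1)$-vectors of
$\varphi_1$ span the Cauchy characteristic distribution of $\eta_2+\im\eta_3$, and
such a distribution is always involutive.

The idea of recognizing $(0,1)$-vectors as the null space of a complex $2$-form
is Hitchin's \cite[Lemma 6.8]{Hi}. The closest earlier work is that of Alekseevsky
and Kamishima \cite[Section 2.1]{AK}, who treat the pseudo-$3$-Sasakian case on $M$
itself. They apply Hitchin's argument to horizontal vector fields and obtain the
other brackets from separately computed Lie derivatives. The Cauchy
characteristic distribution handles all brackets together, for all values of the
parameters.

\subsubsection*{Part two (Section 3)}

The original proof of the main theorem begins by classifying the
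$\varphi$-compatible connections \cite[Theorem 3.1.1]{AD}, with the help of a
skew-symmetry criterion of Dileo and Lotta \cite[Proposition 3.1]{DL}. These
connections depend on a free function. Their behaviour along the Reeb vector
fields is worked out in \cite[Lemma 2.1.1, Propositions 3.2.1 and 3.2.2]{AD}.
Finally, one connection is selected for each $\varphi_i$ and the three are shown to
agree. Necessity and sufficiency are argued separately, both in the
classification and in the final step.

We start at the other end, with the Reeb vector fields, and we let the torsion be
an \emph{arbitrary} $3$-form $T$, so that every step is an equivalence. On vertical
vectors, \eqref{can} says precisely that the $\xi_i$ are Killing and
\[
\xi_i\ins T\ =\ d\eta_i+2\beta\,\eta_j\wedge\eta_k .
\]
This one equation fixes all components of $T$ except the purely horizontal one,
so no free function ever appears. The rest of \eqref{can} consists of two blocks.
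One is, by the definition of torsion, the condition that $\beta$ is a Reeb Killing
function. The other prescribes the horizontal component of $T$, by an identity
that is inverted through a single antisymmetrization.

The individual formulas have well-known relatives, notably in the work of
Friedrich and Ivanov \cite{FI} on one almost contact metric structure; see
Remark \ref{rem.credit}. Our contribution is to put them in a form in which they
prove the theorem without any intermediate theory.

\begin{notation}
The triple $(i,j,k)$ always runs through the even permutations of $(1,2,3)$,
whereas $r,s,t\in\{1,2,3\}$ are unrestricted. The letters $X,Y,Z$ stand for
horizontal vector fields, $E,F,G$ for arbitrary ones, and $\mathfrak S$ for the
cyclic sum over $X,Y,Z$. We abbreviate $\eta_{jk}=\eta_j\wedge\eta_k$ and
$\eta_{123}=\eta_1\wedge\eta_2\wedge\eta_3$. As in \cite{AD},
$\eta_{jk}(\xi_j,\xi_k)=1$ and $d\eta(E,F)=E\eta(F)-F\eta(E)-\eta([E,F])$.
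\end{notation}

%---------------------------------------------------------------------------
\subsection{Review of almost $3$-contact metric manifolds and skew torsion}
%---------------------------------------------------------------------------

We state the usual definition in terms of the splitting of the tangent bundle.

\begin{df}
An \emph{almost $3$-contact metric manifold} $(M,\varphi_i,\xi_i,\eta_i,g)$ is a
Riemannian manifold of dimension $4n+3$ with orthonormal \emph{Reeb vector fields}
$\xi_1,\xi_2,\xi_3$, dual $1$-forms $\eta_i=g(\xi_i,\cdot)$, and skew-symmetric
endomorphisms $\varphi_i$ that preserve the \emph{vertical} bundle
$\V=\langle\xi_1,\xi_2,\xi_3\rangle$ and the \emph{horizontal} bundle $\H=\V^\perp$
and satisfy
\[
\varphi_i^2=-\mathrm{Id},\quad\varphi_i\varphi_j=\varphi_k=-\varphi_j\varphi_i
\quad\text{on }\H,\qquad\quad \varphi_iU=\xi_i\times U\quad\text{for }U\in\V .
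\]
Here $\times$ is the cross product with $\xi_i\times\xi_j=\xi_k$. We assume
$n\geq1$ throughout.
\end{df}

Each $a\in S^2$ gives a structure $(\varphi,\xi,\eta)=\sum_ra_r(\varphi_r,\xi_r,\eta_r)$
with $\varphi^2=-\mathrm{Id}+\eta\otimes\xi$; these form the \emph{associated sphere}
$\Sigma_M$. For $\varphi\in\Sigma_M$, put $\Phi(E,F)=g(E,\varphi F)$ and
\[
N_\varphi(E,F)=[\varphi E,\varphi F]+\varphi^2[E,F]-\varphi[\varphi E,F]
-\varphi[E,\varphi F]+d\eta(E,F)\,\xi .
\]
One calls $M$ \emph{hypernormal} if all three $N_{\varphi_i}$ vanish. On $\H$, the
tensor $N_\varphi(X,Y,Z):=g(N_\varphi(X,Y),Z)$ equals
\begin{equation}\label{NH}
N_\varphi(X,Y,Z)=g([\varphi X,\varphi Y]-[X,Y],Z)
+g([\varphi X,Y]+[X,\varphi Y],\varphi Z),
\end{equation}
and we set
\[
S_\varphi(X,Y,Z):=N_\varphi(X,Y,Z)-d\Phi(\varphi X,\varphi Y,\varphi Z).
\]
The form $\Phi_i^\H:=\Phi_i+\eta_{jk}$ is the horizontal part of $\Phi_i$, that is,
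it agrees with $\Phi_i$ on $\H$ and $\xi_r\ins\Phi_i^\H=0$. We shall also use the
$3$-forms
\[
\Theta_i:=\eta_j\wedge\Phi_k^\H-\eta_k\wedge\Phi_j^\H .
\]

Metric connections with skew torsion correspond bijectively to $3$-forms $T$,
through
\[
g(\nabla_EF,G)=g(\nabla^g_EF,G)+\tfrac12\,T(E,F,G),
\]
where $\nabla^g$ is the Levi-Civita connection. With $g(T(E,F),G)=T(E,F,G)$, we
have
\begin{equation}\label{torsion}
[E,F]=\nabla_EF-\nabla_FE-T(E,F).
\end{equation}
Such a connection is called \emph{$\varphi$-compatible} if it preserves $\H$ and $\V$
and $(\nabla_X\varphi)Y=0$ for all horizontal $X,Y$. We need this notion only to
state the main theorem in full.

%---------------------------------------------------------------------------
\section{Two classes of almost $3$-contact metric manifolds}
\subsection{Canonical manifolds and their defining conditions}
%---------------------------------------------------------------------------

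The following definitions are those of \cite[Section 2.1]{AD}. Consider on $\H$
the tensors
\[
A_{ir}(X,Y):=g((\Lie_{\xi_r}\varphi_i)X,Y)+d\eta_r(\varphi_iX,Y)+d\eta_r(X,\varphi_iY).
\]

\begin{df}
A \emph{Reeb commutator function} is a function $\delta$ with
$\eta_t([\xi_r,\xi_s])=2\delta\epsilon_{rst}$. A \emph{Reeb Killing function} is a
function $\beta$ with $A_{ii}=0$ and $A_{ij}=-A_{ji}=\beta\Phi_k$ on $\H$;
equivalently,
\begin{equation}\label{RKf}
A_{ir}(X,Y)=\beta\,\Theta_i(\xi_r,X,Y)\qquad\text{for all }i,r.
\end{equation}
Since $\H\neq0$, there is at most one such $\beta$.
\end{df}

\begin{df}\label{df.canonical}
An almost $3$-contact metric manifold is \emph{canonical} if
\begin{enumerate}[\normalfont 1)]
\item the tensors $N_{\varphi_i}$ are $3$-forms on $\H$,
\item the Reeb vector fields are Killing,
\item $S_{\varphi_1}=S_{\varphi_2}=S_{\varphi_3}$,
\item there is a Reeb Killing function.
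\end{enumerate}
\end{df}

The next observation is not needed later, but it sharpens the main theorem.

\begin{prop}\label{prop.redundant}
In Definition \ref{df.canonical}, condition {\normalfont 3)} implies
condition {\normalfont 1)}.
\end{prop}

\begin{proof}
Fix $X$. As $d\Phi_i$ is a $3$-form, condition 3) shows that
\[
p(Y,Z):=N_{\varphi_i}(X,Y,Z)+N_{\varphi_i}(X,Z,Y)
\]
does not depend on $i$. By \eqref{NH},
$N_\varphi(X,\varphi Y,Z)=N_\varphi(X,Y,\varphi Z)$, so
$p(\varphi_iY,Z)=p(Y,\varphi_iZ)$ for each $i$. Hence
\[
-p(Y,Z)=p(\varphi_1\varphi_2\varphi_3Y,Z)=p(Y,\varphi_3\varphi_2\varphi_1Z)=p(Y,Z).
\]
Thus $N_{\varphi_i}$ is skew-symmetric in its last two arguments, as well as in its
first two.
\end{proof}

\begin{rem}
The last step is a standard quaternionic trick, used for instance in
\cite[Section 3]{GM}. The proposition is similar in spirit to the result of
Mart\'in Cabrera and Swann that integrability can be dropped from the
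characterization of HKT manifolds \cite[Proposition 6.2]{MS}.
\end{rem}

%---------------------------------------------------------------------------
\subsection{The generalized Kashiwada theorem via Cauchy characteristics}
%---------------------------------------------------------------------------

\begin{df}
An almost $3$-contact metric manifold is \emph{$3$-$(\alpha,\delta)$-Sasaki}, for
real constants $\alpha\neq0$ and $\delta$, if
$d\eta_i=2\alpha\Phi_i+2(\alpha-\delta)\eta_{jk}$, that is,
\begin{equation}\label{3ad}
d\eta_i=2\alpha\,\Phi_i^\H-2\delta\,\eta_{jk}.
\end{equation}
\end{df}

\begin{theo}[Hypernormality, {\cite[Theorem 2.2.1]{AD}}]\label{thm.kashiwada}
On a $3$-$(\alpha,\delta)$-Sasaki manifold, $N_{\varphi_i}=0$ and
$\Lie_{\xi_i}\varphi_i=0$ for $i=1,2,3$.
\end{theo}

\begin{proof}
By cyclic symmetry, it suffices to take $i=1$. Extend all tensors complex
linearly and write $\im=\sqrt{-1}$. Let $L$ be the $(-\im)$-eigenbundle of
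$\varphi_1$, so that $TM_\C=L\oplus\bar L\oplus\C\xi_1$. It contains $\xi_2+\im\xi_3$,
and it is $g$-isotropic because $\varphi_1$ is skew-symmetric. Put
$\theta=\eta_2+\im\eta_3$ and
\[
K:=\ker\theta=\H_\C\oplus\langle\xi_1,\xi_2+\im\xi_3\rangle,\qquad
D:=L\oplus\C\xi_1=(L\cap\H_\C)\oplus\langle\xi_1,\xi_2+\im\xi_3\rangle .
\]
The equations \eqref{3ad} become
\[
d\eta_1=2\alpha\,\Phi_1^\H-2\delta\,\theta\wedge\eta_3,\qquad
d\theta=2\alpha\,(\Phi_2^\H+\im\Phi_3^\H)-2\im\delta\,\eta_1\wedge\theta ,
\]
and the terms containing $\delta$ vanish on $K$. Since $L$ is isotropic, $d\eta_1$
vanishes on $D\times D$. Since $\alpha\neq0$ and
$(\Phi_2+\im\Phi_3)(X,Y)=g(X,\varphi_2(Y-\im\varphi_1Y))$, the null space of
$d\theta|_K$ is exactly $D$. As $d\theta(E,F)=-\theta([E,F])$ for sections of $K$,
this means
\[
\Gamma(D)=\{E\in\Gamma(K)\ :\ [E,\Gamma(K)]\subset\Gamma(K)\}.
\]
By the Jacobi identity, $\Gamma(D)$ is closed under brackets. Now
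$L=D\cap\ker\eta_1$ and $d\eta_1|_D=0$, so
\begin{equation}\label{brackets}
[\Gamma(L),\Gamma(L)]\subset\Gamma(L),\qquad[\xi_1,\Gamma(L)]\subset\Gamma(L),
\end{equation}
and likewise for $\bar L$ by conjugation. In particular, $\Lie_{\xi_1}$ preserves
the three eigenbundles of $\varphi_1$, whence $\Lie_{\xi_1}\varphi_1=0$.

Finally, let each of $E,F$ be a section of $L$, a section of $\bar L$, or $\xi_1$,
and let $\lambda,\mu$ be their eigenvalues. By definition,
\[
N_{\varphi_1}(E,F)=\big((\varphi_1-\lambda)(\varphi_1-\mu)-\eta_1\otimes\xi_1\big)[E,F].
\]
If $\{\lambda,\mu\}=\{\im,-\im\}$, the operator in parentheses is zero. In all other
cases it annihilates $[E,F]$, by \eqref{brackets} and its conjugate.
\end{proof}

%---------------------------------------------------------------------------
\section{The canonical connection}
\subsection{Derivatives of the structure tensors for an arbitrary torsion form}
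\label{sec.lemmas}
%---------------------------------------------------------------------------

In this section, $M$ is any almost $3$-contact metric manifold, $\beta$ is any
smooth function, and $\nabla=\nabla^g+\frac12T$ for any $3$-form $T$.

\begin{lem}[Vertical part]\label{lem.vertical}
The following are equivalent, each being required for all $i$:
\begin{enumerate}[\normalfont a)]
\item the two sides of \eqref{can} agree on $\V$;
\item $\nabla_E\xi_i=\beta\,(\eta_k(E)\xi_j-\eta_j(E)\xi_k)$ for all $E$;
\item $\xi_i$ is Killing and
\begin{equation}\label{contraction}
\xi_i\ins T=d\eta_i+2\beta\,\eta_{jk}.
\end{equation}
\end{enumerate}
If they hold, then $\nabla$ preserves $\V$ and $\H$, and
\begin{equation}\label{mixed}
g((\nabla_{\xi_r}\varphi_i)Y,Z)=A_{ir}(Y,Z).
\end{equation}
\end{lem}

\begin{proof}
We have $(\nabla_E\varphi_i)\xi_i=-\varphi_i\nabla_E\xi_i$ and
$\varphi_r\xi_i=-\varphi_i\xi_r$. So \eqref{can}, applied to $\xi_i$, says that the two
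sides of b) have the same image under $\varphi_i$. Both are orthogonal to
$\ker\varphi_i=\langle\xi_i\rangle$, hence a) implies b). Conversely, under b) the
metric connection $\nabla$ preserves $\V$, and therefore also $\H$ and the cross
product of $\V$. Thus $(\nabla_E\varphi_i)U=(\nabla_E\xi_i)\times U$ for $U\in\V$,
which gives a).

Next, b) can be written as $g(\nabla_E\xi_i,F)=-\beta\,\eta_{jk}(E,F)$, whereas in
general
\[
2g(\nabla_E\xi_i,F)=(\Lie_{\xi_i}g)(E,F)+(d\eta_i-\xi_i\ins T)(E,F).
\]
Comparing symmetric and skew-symmetric parts shows that b) and c) are equivalent.

Lastly, $\nabla_Y\xi_r=0$ by b), so $\nabla_{\xi_r}Y=[\xi_r,Y]+T(\xi_r,Y)$ by
\eqref{torsion}. Therefore
\[
(\nabla_{\xi_r}\varphi_i)Y=(\Lie_{\xi_r}\varphi_i)Y+T(\xi_r,\varphi_iY)-\varphi_iT(\xi_r,Y),
\]
and \eqref{mixed} follows because $\xi_r\ins T=d\eta_r$ on $\H$.
\end{proof}

\begin{lem}[Extension of horizontal $3$-forms]\label{lem.extension}
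If the Reeb vector fields are Killing, every $3$-form on $\H$ is the restriction
of exactly one $3$-form $T$ on $M$ satisfying \eqref{contraction}.
\end{lem}

\begin{proof}
A $3$-form is determined by its restriction to $\H$ and its contractions with the
$\xi_r$, which proves uniqueness. Since $\xi_r$ is Killing,
\begin{equation}\label{commutator}
\xi_r\ins d\eta_s=\Lie_{\xi_r}\eta_s=g([\xi_r,\xi_s],\,\cdot\,).
\end{equation}
So $d\eta_r(\xi_s,\cdot)$ is skew-symmetric in $r,s$, and $d\eta_r(\xi_s,\xi_t)$ is
totally skew-symmetric. We may therefore extend the given form to a $3$-form $T_0$
by
\[
T_0(\xi_r,X,Y)=d\eta_r(X,Y),\quad T_0(\xi_r,\xi_s,X)=d\eta_r(\xi_s,X),\quad
T_0(\xi_r,\xi_s,\xi_t)=d\eta_r(\xi_s,\xi_t).
\]
Then $\xi_r\ins T_0=d\eta_r$, and $T=T_0+2\beta\,\eta_{123}$ is the required form.
\end{proof}

\begin{lem}[Horizontal part]\label{lem.horizontal}
For $\varphi\in\Sigma_M$, the tensor $b(X,Y,Z):=g((\nabla_X\varphi)Y,Z)$ vanishes on
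$\H$ if and only if $T=S_\varphi$ on $\H$.
\end{lem}

\begin{proof}
The tensor $b$ is skew-symmetric in $Y,Z$, and differentiating
$\varphi^2=-\mathrm{Id}+\eta\otimes\xi$ gives $b(X,\varphi Y,\varphi Z)=-b(X,Y,Z)$. Use
\eqref{torsion} to eliminate the brackets from \eqref{NH} and from
$d\Phi(X,Y,Z)=\cyc\big(X\Phi(Y,Z)-\Phi([X,Y],Z)\big)$. The latter becomes
$\cyc\big(T(X,Y,\varphi Z)-b(X,Y,Z)\big)$, and we obtain
\begin{align*}
N_\varphi(X,Y,Z)&=b(\varphi X,Y,Z)+b(\varphi Y,Z,X)+b(X,Y,\varphi Z)-b(Y,X,\varphi Z)\\
&\quad+T(X,Y,Z)-\cyc T(\varphi X,\varphi Y,Z),\\
d\Phi(\varphi X,\varphi Y,\varphi Z)&=\cyc b(\varphi X,Y,Z)-\cyc T(\varphi X,\varphi Y,Z).
\end{align*}
Subtracting, and then replacing $Z$ by $\varphi Z$, yields
\begin{equation}\label{key}
(T-S_\varphi)(X,Y,\varphi Z)=b(X,Y,Z)-\big(b(Y,X,Z)+b(Z,X,Y)\big).
\end{equation}
Thus $b=0$ implies $T=S_\varphi$. The sum in parentheses is symmetric in $Y,Z$, so
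\[
2b(X,Y,Z)=(T-S_\varphi)(X,Y,\varphi Z)-(T-S_\varphi)(X,Z,\varphi Y),
\]
which proves the converse.
\end{proof}

\begin{rem}\label{rem.credit}
The expression $S_\varphi$ for the torsion and the relation $\xi\ins T=d\eta$ for a
parallel Reeb vector field go back to \cite{FI}. For $T=0$, identity \eqref{key}
is a form of the classical relation between $\nabla^g\varphi$, $N_\varphi$ and $d\Phi$
(compare \cite[Lemma 6.1]{Bl}). The cases $T=0$ and $b=0$ both occur in the proof of
\cite[Theorem 3.1.1]{AD}. Inverting the identity for arbitrary $T$ is what makes
the criterion of \cite{DL} unnecessary: Lemma \ref{lem.horizontal} assumes nothing
about $N_\varphi$. Formula \eqref{mixed} appears in \cite[Proposition 3.2.2]{AD},
where it is derived from the Koszul formula.
\end{rem}

%---------------------------------------------------------------------------
\subsection{Existence and uniqueness of the canonical connection}\label{sec.main}
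%---------------------------------------------------------------------------

\begin{theo}[Main theorem, {\cite[Theorem 4.1.1]{AD}}]\label{thm.main}
An almost $3$-contact metric manifold carries a metric connection $\nabla$ with skew
torsion satisfying \eqref{can} for some smooth function $\beta$ if and only if it is
canonical.

In this case, $\beta$ is the Reeb Killing function, and $\nabla$ is unique and
$\varphi$-compatible for all $\varphi\in\Sigma_M$. Moreover, $M$ has a Reeb commutator
function $\delta$, and for any $\varphi\in\Sigma_M$ the torsion of $\nabla$ is given by
\begin{align*}
T(X,Y,Z)&=N_\varphi(X,Y,Z)-d\Phi(\varphi X,\varphi Y,\varphi Z),&
T(X,Y,\xi_r)&=d\eta_r(X,Y),\\
T(X,\xi_r,\xi_s)&=-g([\xi_r,\xi_s],X),&
T(\xi_1,\xi_2,\xi_3)&=2(\beta-\delta).
\end{align*}
\end{theo}

\begin{proof}
Let $T$ be a $3$-form, $\nabla=\nabla^g+\frac12T$, and $\beta$ a function. By
Lemma \ref{lem.vertical}, equation \eqref{can} holds on $\V$ if and only if
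\begin{itemize}
\item[(I)] the Reeb vector fields are Killing and $T$ satisfies \eqref{contraction}.
\end{itemize}
Given (I), both sides of \eqref{can} preserve $\H$, and what remains of the
equation is
\[
g((\nabla_E\varphi_i)Y,Z)=\beta\,\Theta_i(E,Y,Z).
\]
For vertical $E$, by \eqref{mixed} and \eqref{RKf}, this says that
\begin{itemize}
\item[(II)] $\beta$ is a Reeb Killing function.
\end{itemize}
For horizontal $E$ the right-hand side is zero, so by Lemma \ref{lem.horizontal}
it says that
\begin{itemize}
\item[(III)] $T=S_{\varphi_1}=S_{\varphi_2}=S_{\varphi_3}$ on $\H$.
\end{itemize}
Hence \eqref{can} is equivalent to (I)--(III). Now $S_{\varphi_i}$ is a $3$-form on
$\H$ exactly if $N_{\varphi_i}$ is one. So (I)--(III) imply the four conditions of
Definition \ref{df.canonical}. Conversely, on a canonical manifold there is exactly
one $\beta$ satisfying (II), and then by Lemma \ref{lem.extension} exactly one $T$
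satisfying (I) and (III). This proves the equivalence and the uniqueness.

The connection preserves $\H$ and $\V$, and \eqref{can} gives $\nabla_X\varphi=0$ for
all $\varphi\in\Sigma_M$. So it is $\varphi$-compatible, and $T=S_\varphi$ on $\H$ by
Lemma \ref{lem.horizontal}. The other components of $T$ are read off from
\eqref{contraction} and \eqref{commutator}. In particular,
\[
\eta_t([\xi_r,\xi_s])=-d\eta_t(\xi_r,\xi_s)=\big(2\beta-T(\xi_1,\xi_2,\xi_3)\big)\epsilon_{rst},
\]
so $\delta=\beta-\frac12T(\xi_1,\xi_2,\xi_3)$ is a Reeb commutator function.
\end{proof}

\begin{rem}
By Proposition \ref{prop.redundant}, conditions 2)--4) of
Definition \ref{df.canonical} already guarantee that the canonical connection
exists.
\end{rem}

%---------------------------------------------------------------------------
\subsection{Application to $3$-$(\alpha,\delta)$-Sasaki manifolds}
%---------------------------------------------------------------------------

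In \cite{AD}, the following result is reached by computing $\nabla^g\varphi_i$ and
comparing $\nabla$ with the characteristic connections of the three almost contact
metric structures. Cartan's formula and equation \eqref{contraction} allow us to
skip both steps.

\begin{theo}[Parallel torsion, {\cite[Corollary 2.3.3, Theorem 4.4.1]{AD}}]
A $3$-$(\alpha,\delta)$-Sasaki manifold is canonical, with $\beta=2(\delta-2\alpha)$.
Its canonical connection has torsion
\begin{equation}\label{T3ad}
T=2\alpha\sum_{r=1}^3\eta_r\wedge\Phi_r^\H+2(\delta-4\alpha)\,\eta_{123},
\end{equation}
and $\nabla T=0$.
\end{theo}

\begin{proof}
From \eqref{3ad} we get $d\eta_{jk}=-2\alpha\Theta_i$. Differentiating \eqref{3ad}
and dividing by $2\alpha$ then gives
\[
d\Phi_i^\H=-2\delta\,\Theta_i,\qquad d\Phi_i=2(\alpha-\delta)\,\Theta_i .
\]
So $d\Phi_i$ vanishes on $\H$. With Theorem \ref{thm.kashiwada}, we obtain
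$N_{\varphi_i}=0$ and $S_{\varphi_i}=0$, hence conditions 1) and 3).

The contractions of $\xi_i$ with $d\eta_i$, $\Phi_i$ and $d\Phi_i$ all vanish, so
$\Lie_{\xi_i}\eta_i=0$ and $\Lie_{\xi_i}\Phi_i=0$. Since also
$\Lie_{\xi_i}\varphi_i=0$, the field $\xi_i$ preserves
$g=\eta_i\otimes\eta_i-\Phi_i(\cdot,\varphi_i\,\cdot)$. This is condition 2).

By the Leibniz rule, $\Lie_{\xi_r}\eta_{jk}$ vanishes on $\H$, so there
$\Lie_{\xi_r}\Phi_i=\Lie_{\xi_r}\Phi_i^\H=-2\delta\,\xi_r\ins\Theta_i$. Using that
$\xi_r$ is Killing, we find
\begin{align*}
A_{ir}(X,Y)&=-(\Lie_{\xi_r}\Phi_i)(X,Y)
+2\alpha\,g\big(X,(\varphi_r\varphi_i-\varphi_i\varphi_r)Y\big)\\
&=(2\delta-4\alpha)\,\Theta_i(\xi_r,X,Y),
\end{align*}
which is condition 4) with $\beta=2(\delta-2\alpha)$.

The form \eqref{T3ad} vanishes on $\H$ and satisfies \eqref{contraction}, so it is
the torsion by Lemma \ref{lem.extension}. Finally, by \eqref{can} and
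Lemma \ref{lem.vertical}, for each $E$ there is one skew-symmetric matrix $(c_{rs})$
with $\nabla_E\eta_r=\sum_sc_{rs}\eta_s$ and
$\nabla_E\Phi_r^\H=\sum_sc_{rs}\Phi_s^\H$. Hence $\sum_r\eta_r\wedge\Phi_r^\H$ and
$\eta_{123}$ are parallel, and so is $T$.
\end{proof}

\begin{thebibliography}{AFS15}

\bibitem[AD20]{AD} I.~Agricola, G.~Dileo, \emph{Generalizations of $3$-Sasakian
manifolds and skew torsion}, Adv. Geom. 20 (2020), 331--374; arXiv:1804.06700.

\bibitem[AFS15]{AFS} I.~Agricola, A.\,C.~Ferreira, R.~Storm, \emph{Quaternionic
Heisenberg groups as naturally reductive homogeneous spaces}, Int. J. Geom.
Methods Mod. Phys. 12 (2015), 1560007.

\bibitem[AF10]{AF} I.~Agricola, Th.~Friedrich, \emph{$3$-Sasakian manifolds in
dimension seven, their spinors and $G_2$-structures}, J. Geom. Phys. 60 (2010),
326--332.

\bibitem[AK05]{AK} D.~Alekseevsky, Y.~Kamishima, \emph{Pseudo-conformal
quaternionic $CR$ structure on $(4n+3)$-dimensional manifolds},
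arXiv:math/0502531.

\bibitem[Bl10]{Bl} D.\,E.~Blair, \emph{Riemannian geometry of contact and
symplectic manifolds}, 2nd ed., Progress in Mathematics 203, Birkh\"auser, 2010.

\bibitem[DL14]{DL} G.~Dileo, A.~Lotta, \emph{Riemannian almost CR manifolds with
torsion}, Illinois J. Math. 58 (2014), 807--846.

\bibitem[FI02]{FI} Th.~Friedrich, S.~Ivanov, \emph{Parallel spinors and connections
with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--335.

\bibitem[GM26]{GM} G.~Gentili, A.~Moroianu, \emph{Semi-integrable almost
hyperhermitian structures}, arXiv:2606.22653.

\bibitem[Hi87]{Hi} N.\,J.~Hitchin, \emph{The self-duality equations on a Riemann
surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem[Ka01]{Ka} T.~Kashiwada, \emph{On a contact $3$-structure}, Math. Z. 238
(2001), 829--832.

\bibitem[MS08]{MS} F.~Mart\'in Cabrera, A.~Swann, \emph{The intrinsic torsion of
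almost quaternion-Hermitian manifolds}, Ann. Inst. Fourier 58 (2008), 1455--1497;
arXiv:0707.0939.

\end{thebibliography}

\end{document}
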